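\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eone}{\mathrm{E}_1}
\newcommand{\detC}{\det\nolimits_{\CM}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{The B\"ar--Schopka limit on spherical space forms,\\ and dimensional asymptotics on $S^n$ for all couplings}
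\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ar and Schopka conjectured, and M{\o}ller proved, that the Dirac determinant of the round $S^n$ tends to $1$ as $n\to\infty$. We extend the problem to all spin spherical space forms $G\backslash S^n$, where we estimate the effective actions from both sides with absolute constants. The limit
\[
\lim_{n\to\infty}\det(D,G\backslash S^n)=1
\]
holds along every sequence with fundamental group $G$ if and only if $G$ is one of $1,\ZM_2,\ZM_3,\ZM_4,Q_8$. It holds along some sequence, for all flat twists at once, if and only if $|G|$ is a prime power.

For $\Delta+\beta R$ on $S^n$ we treat all $\beta\geq0$ and both parities of $n$. For fixed $\beta$ the determinant tends to $1$ exactly when $0<\beta\leq\beta_*=0.3190\ldots$. The determinant of $\Delta$ is asymptotic to $e^{\gamma}n^{-1}\log n$ for odd $n$ and to $e^{\gamma+1}n^{-1}\log n$ for even $n$. The first of these corrects the asymptotics stated by M{\o}ller.
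\end{abstract}

\section{Introduction}

B\"ar and Schopka \cite{BS} computed zeta regularized Dirac determinants of spherical space forms, and conjectured from their numerical values that $\det(D,S^n)\to1$. M{\o}ller \cite{Mo} proved this with the rate $O((3/4)^n)$, and Freitas \cite{Fr} later found the exact asymptotics. Aros and D\'{\i}az \cite{AD} expressed the determinant by a single Barnes gamma value and gave the limit a holographic interpretation. These asymptotic results concern the sphere itself. M{\o}ller also considered two of the operators $\Delta+\beta R$: the Yamabe operator, and the ordinary Laplacian in odd dimensions. Cunha and Freitas \cite{CF} computed $\det(\Delta,S^n)$ up to $n=10\,000$ and asked for its precise asymptotic behavior.

In Section \ref{sec:Dirac} we return to the setting of \cite{BS} and allow every space form and every spin structure. Theorem \ref{thm:estimate} gives the size of the effective actions, summed in square over the irreducible flat twists, with no hypothesis on the group or the dimension. Theorem \ref{thm:groups} determines the groups for which the B\"ar--Schopka limit survives, and gives the optimal bound for $\log|\det D|$ for each group. The starting point is B\"ar's description of the spectrum \cite{Ba}. The classification then comes down to properties of cyclotomic units.

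In Section \ref{sec:Laplace} we treat $\Delta+\beta R$ on $S^n$ for all $\beta\geq0$. In \cite{Mo} the limit $1$ is attributed to the presence of enough scalar curvature. We find that the transition takes place at $\beta\asymp1/(n\log n)$, and that the limit is lost again above a critical coupling $\beta_*$. For $\beta=0$ we get a complete asymptotic expansion in both parities, which answers the question of \cite{CF} for spheres. It contains a term $-\log\log n$ that is missing in \cite{Mo}. As a result the determinant on spheres of unit volume diverges, as we show in Section \ref{sec:rescaled}.

Both parts use a formula for Barnes zeta functions in which the Hankel contour is opened into the lines $\im z=\pm\pi$. The dimension then enters the integral only through a positive weight. This shift of contour is familiar from Dowker's work on sphere determinants (see \cite{Do2}). We prove the version we need in Section \ref{sec:proof}. Throughout, $\gamma$ is Euler's constant, $H_j$ is the $j$th harmonic number and $B$ is the beta function.

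\section{Dirac operator determinants on space forms}
\label{sec:Dirac}

In even dimensions the sphere is the only orientable space form. So let $n=2m-1\geq3$ and $M=G\backslash S^n$, where the finite group $G\subset\mathrm{SO}(2m)$ acts freely. A spin structure on $M$ is a lift $G\to\mathrm{Spin}(2m)$. A unitary representation $E$ of $G$ defines a flat bundle and a twisted Dirac operator $D_E$, and the trivial representation gives $D$. We use the determinant of \cite{BS}.

\begin{definition}
We set $\det D_E:=\exp(\log\det D_E)$, where
\[
\log\det D_E:=-\tfrac12\zeta'_{D_E^2}(0)+i\varphi_E,\qquad
\varphi_E:=\tfrac{\pi}{2}\big(\zeta_{D_E^2}(0)-\eta_{D_E}(0)\big).
\]
\end{definition}

For $g\neq1$ with eigenvalues $e^{\pm i\theta_1},\dots,e^{\pm i\theta_m}$ put
\[
W(g):=\frac{\det(1+g)^{1/2}}{\det(1-g)},\qquad
\sigma(g):=\sum_{j=1}^m\frac1{\sin^2(\theta_j/2)}.
\]
Let $\widehat G$ be the set of irreducible representations of $G$. By a \emph{$G$-sequence} we mean a sequence of spin spherical space forms with fundamental group $G$ and dimensions tending to infinity.

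\begin{theorem}\label{thm:estimate}
For every spin spherical space form of odd dimension $n\geq3$,
\[
\sum_{E\in\widehat G}|\log\det D_E|^2\asymp\frac1{|G|}\bigg(\frac{2^{-n}}{n}+\sum_{g\neq1}\Big[\frac{W(g)^2}{\sigma(g)}+\frac1{\det(1-g)}\Big]\bigg),
\]
with absolute implied constants. In particular, along a $G$-sequence we have $\log\det D_E\to0$ for all $E$ if and only if
\[
W(g)=o(\sqrt n)\quad\text{and}\quad\det(1-g)\to\infty\qquad\text{for all }g\neq1.
\]
\end{theorem}

\begin{theorem}\label{thm:groups}
Let $G$ be the fundamental group of a spherical space form.
\begin{itemize}
\item[(i)] If $G$ is one of $1,\ZM_2,\ZM_3,\ZM_4,Q_8$, then $\det D_E\to1$ for every $E$ along every $G$-sequence. For the untwisted operator,
\[
\log|\det D|=\big(1+O(m^{-1})\big)\cdot
\begin{cases}
\dfrac{(-1)^{m+1}\,2^{1-m}}{|G|\sqrt{\pi m}},&G=1,\ZM_2,\ZM_3,\\[3mm]
s_M\,2^{-m/2}\sqrt{\dfrac{\pi}{2m}},&G=\ZM_4,Q_8,
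\end{cases}
\]
where $s_M=\pm\frac12$ for $\ZM_4$ and $s_M\in\{\pm\frac14,\pm\frac34\}$ for $Q_8$. The phase is $O(2^{-m})$ for $|G|\leq2$, $O(3^{-m/2})$ for $\ZM_3$, and $O(2^{-m/2})$ for $\ZM_4$ and $Q_8$.
\item[(ii)] For every other $G$ there are constants $\kappa>1$ and $C,c>0$ such that
\[
\big|\log|\det D|\big|\leq C\kappa^n/\sqrt n
\]
on all spin space forms with group $G$, while $\log|\det D|\leq-c\,\kappa^n/\sqrt n$ along some $G$-sequence.
\item[(iii)] There is a $G$-sequence along which $\det D_E\to1$ for every $E$ if and only if $|G|$ is a power of a prime (including $|G|=1$).
\end{itemize}
\end{theorem}

\begin{remark}
The case $G=1$ of (i) is due to \cite{Mo} and \cite{Fr}. The constant $\kappa$ is given by \eqref{kappa}. For $G=\ZM_q$, $q\geq5$, we have $\kappa^2=\cos(\pi/q)/(2\sin^2(\pi/q))$, and the extremal sequence consists of lens spaces $L(q;1,\dots,1)$. Part (iii) concerns all twists together. For a single twist, different conjugacy classes may cancel in \eqref{Fourier} below, and we do not classify the sequences where this happens.
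\end{remark}

The identity element of $G$ is handled by the Barnes zeta function
\[
\zeta_n(s,a)=\sum_{k=0}^\infty\binom{k+n-1}{n-1}(k+a)^{-s}.
\]
We write $I(a):=\zeta_n'(0,a)$ and $K(z):=(\log z+\gamma)/z$, with the principal logarithm.

\begin{lemma}\label{lem:Barnes}
Let $0<a<n$.
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{line}
I(a)=-\frac1\pi\im\bigg(e^{i\pi a}\int_\RM\frac{e^{ax}}{(1+e^x)^n}K(x+i\pi)\,dx\bigg),
\end{equation}
and the same formula with $1/z$ in place of $K(z)$ gives $\zeta_n(0,a)$. Both quantities are $O(B(a,n-a))$, with an absolute constant.
\item[(b)] The function $T(a):=I(a)-(-1)^nI(n-a)$ satisfies $T'(a)=-\cos(\pi a)B(a,n-a)$.
\item[(c)] If $n=2m-1$, then $\zeta_n(0,n/2)=0$ and
\[
I(n/2)=(-1)^m\frac\pi2\int_\RM\frac{(2\cosh(x/2))^{-n}}{x^2+\pi^2}\,dx.
\]
\end{itemize}
\end{lemma}

\begin{remark}
Part (b) is the known differential equation of the multiple sine function, see \cite{KK}.
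\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Let $\chi^\pm$ be the half-spin characters, pulled back to $G$ by the spin structure. The character $\chi=\chi^++\chi^-$ is real, and
\begin{equation}\label{chars}
\chi(g)^2=\det(1+g),\qquad|\chi^-(g)-\chi^+(g)|^2=\det(1-g).
\end{equation}
The Dirac eigenvalues of $S^n$ are $\pm(n/2+k)$, $k\in\NM_0$. The traces of $g$ on the corresponding eigenspaces $\mathcal E_k^\pm$ satisfy
\begin{equation}\label{Baer}
\sum_{k\geq0}z^k\tr(g|\mathcal E_k^\pm)=\frac{\chi^\mp(g)-z\chi^\pm(g)}{\det(1-zg)}.
\end{equation}
This is B\"ar's formula \cite{Ba} before averaging over $G$. It expresses the fact that $\mathcal E_k^\pm\oplus\mathcal E_{k-1}^\mp$ is the tensor product of the Killing spinors $\mathcal E_0^\pm$ with the harmonic polynomials of degree $k$. The multiplicities of $D_E$ are obtained by averaging \eqref{Baer} against $\tr_E(g)$.

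For $g\neq1$, formula \eqref{Baer} gives
\begin{align*}
\tr\big(g\,e^{-t|D|}\big)&=\frac{2\chi(g)\sinh(t/2)}{\prod_j\big(4\sinh^2(t/2)+4\sin^2(\theta_j/2)\big)},\\
\tr\big(g\sign(D)e^{-t|D|}\big)&=\frac{2(\chi^--\chi^+)(g)\cosh(t/2)}{\prod_j\big(4\sinh^2(t/2)+4\sin^2(\theta_j/2)\big)}.
\end{align*}
Both are smooth at $t=0$, and the first vanishes there. By the Mellin transform, $g$ contributes nothing to $\zeta_{|D|}(0)$, and its contributions to $\zeta'_{|D|}(0)$ and to the eta invariant are
\begin{equation}\label{Feta}
F(g):=\int_0^\infty\tr\big(g\,e^{-t|D|}\big)\frac{dt}t,\qquad
\eta(g):=\frac{2(\chi^--\chi^+)(g)}{\det(1-g)}.
\end{equation}
The identity contributes the zeta function $2^m\zeta_n(s,n/2)$, and $\eta(1):=0$. By Lemma \ref{lem:Barnes}(c), the number $F(1):=2^mI(n/2)$ is never zero, and Laplace's method gives
\begin{equation}\label{F1}
F(1)=(-1)^m\frac{2^{1-m}}{\sqrt{\pi m}}\big(1+O(m^{-1})\big).
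\end{equation}
Since also $\zeta_n(0,n/2)=0$, we obtain
\begin{equation}\label{Fourier}
\log|\det D_E|=-\frac1{|G|}\sum_g\tr_E(g)F(g),\qquad
\varphi_E=-\frac{\pi}{2|G|}\sum_g\tr_E(g)\eta(g).
\end{equation}

To estimate $F(g)$ for $g\neq1$, substitute $u=\sinh(t/2)$. Then
\begin{equation}\label{FJ}
F(g)=\frac{\chi(g)}{\det(1-g)}J(g),\qquad
J(g):=2\int_0^\infty\frac{\tanh(t/2)}{t/2}\prod_j\Big(1+\frac{u^2}{\sin^2(\theta_j/2)}\Big)^{-1}du.
\end{equation}
The first factor of the integrand lies between $(1+u^2)^{-1/2}\geq e^{-u^2/2}$ and $1$. The product lies between $e^{-\sigma(g)u^2}$ and $(1+\sigma(g)u^2)^{-1}$. Hence
\begin{equation}\label{Jbounds}
\sqrt{\frac{\pi}{\sigma(g)+1/2}}\leq J(g)\leq\frac\pi{\sqrt{\sigma(g)}}.
\end{equation}
By \eqref{chars} we get $F(g)^2\asymp W(g)^2/\sigma(g)$ and $|\eta(g)|^2=4/\det(1-g)$. The estimate of the theorem is now Parseval's identity for the class functions $F$ and $\eta$ in \eqref{Fourier}. The criterion follows because $\sigma(g)\asymp n$ when $G$ is fixed.
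\end{proof}

Call a complex unitary representation $V$ of $G$ \emph{free} if $G$ acts freely on its unit sphere. For the underlying real representation the function $W$ is
\[
W_V(g)=\frac{|\detC(1+g)|}{|\detC(1-g)|^2}.
\]

\begin{lemma}\label{lem:groups}
Let $G$ be as in Theorem \ref{thm:groups}.
\begin{itemize}
\item[(a)] If $|G|$ is not a prime power, then $G$ has an element whose order $q$ is a product of two distinct primes. If $|G|$ is even, $q$ can be taken even.
\item[(b)] If $G$ is none of $1,\ZM_2,\ZM_3,\ZM_4,Q_8$, then $W_V(g)>1$ for some irreducible free $V$ and some $g\neq1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use three classical facts \cite[\S\S5.3--5.4]{Wo}. Every subgroup of $G$ whose order is a product of two primes is cyclic. The Sylow subgroups of $G$ are cyclic or generalized quaternion. A finite group with cyclic Sylow subgroups is metacyclic.

(a) If $|G|$ is even, then $G$ contains the central element $-1$, and we multiply it by an element of odd prime order. If $|G|$ is odd, then $G$ is metacyclic, so it has a normal subgroup of prime order. Together with an element of another prime order, this subgroup generates a cyclic group of the required order.

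(b) Suppose first that $|G|$ is a prime power. Then $G$ is cyclic of order $q\geq5$, or generalized quaternion of order $2q\geq16$. In the standard representation $V$ some $g$ has all its eigenvalues among $e^{\pm2\pi i/q}$. Thus $W_V(g)$ is a positive power of $\cos(\pi/q)/(2\sin^2(\pi/q))$, which exceeds $1$ for $q\geq5$.

Otherwise take $g$ of order $q$ as in (a), and any irreducible free $V$, of dimension $d$ say. Let $\Phi_q$ be the cyclotomic polynomial, and put $f(k):=\log|\detC(1-g^k)|$ for $k\in(\ZM/q)^\times$. The eigenvalues of $g$ are primitive $q$th roots of unity, so $\sum_kf(k)=d\log\Phi_q(1)=0$. If $q=2p$, then
\[
\sum_k\log W_V(g^k)=d\log\Phi_{2p}(-1)=d\log p>0,
\]
and we are done.

It remains to consider odd $|G|$. Then $d$ is odd, since it divides $|G|$. The numbers $\log W_V(g^k)=f(2k)-3f(k)$ have sum zero. If none is positive, then $f(2k)=3f(k)$ for all $k$, which forces $f\equiv0$. Put $g_1=g^{(q+1)/2}$. The number $\detC(g_1-g_1^{-1})$ has modulus $e^{f(1)}=1$, and it is a product of $d$ purely imaginary numbers. So it equals $\pm i$. This is impossible, because it lies in $\QM(e^{2\pi i/q})$ with $q$ odd.
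\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
(i) An element of order $2$, $3$ or $4$ has all its angles $\theta_j$ equal to $\pi$, $2\pi/3$ or $\pi/2$. In these three cases
\[
W(g)=0,\ 3^{-m},\ 2^{-m/2}\qquad\text{and}\qquad\det(1-g)=4^m,\ 3^m,\ 2^m.
\]
The limits follow from Theorem \ref{thm:estimate}, and the bounds on the phase from \eqref{Fourier}. For $|G|\leq3$ the term \eqref{F1} dominates in \eqref{Fourier}. For $g$ of order $4$ we have $J(g)\leq2\int_0^\infty(1+2u^2)^{-m}du=2^{-1/2}B(\frac12,m-\frac12)$. With the lower bound in \eqref{Jbounds} this gives
\[
F(g)=F(g^{-1})=\pm2^{-m/2}\sqrt{\pi/(2m)}\,\big(1+O(m^{-1})\big).
\]
There is one such pair $\{g,g^{-1}\}$ in $\ZM_4$ and there are three in $Q_8$, which gives the stated values of $s_M$.

(ii) Define
\begin{equation}\label{kappa}
\kappa:=\max\big\{W_V(g)^{1/(2\dim V)}:\ V\text{ irreducible and free},\ g\neq1\big\}.
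\end{equation}
By Lemma \ref{lem:groups}, $\kappa>1$. For any space form with group $G$, decomposing $\RM^{n+1}\otimes\CM$ into irreducibles gives $W(g)\leq\kappa^{n+1}$. The upper bound follows from \eqref{F1}--\eqref{Jbounds}.

For the other bound we have to exclude cancellation. Given a free $V$, let $M_k(V)$ be the quotient of the unit sphere of $V^{\oplus2k}$. The determinant character of $V^{\oplus2k}$ has the square root $(\det V)^k$. This defines a spin structure with spinor module $\Lambda^*(V^{\oplus2k})\otimes(\det V)^{-k}$, so that
\[
\chi(g)=|\detC(1+g|V)|^{2k}\geq0.
\]
Hence $F(g)\geq0$ for all $g\neq1$. If $(V,g)$ attains the maximum in \eqref{kappa}, then $F(g)\asymp\kappa^n/\sqrt n$ on $M_k(V)$, while $F(1)\to0$. Now apply \eqref{Fourier}.

(iii) Let $G$ be a $p$-group, and let $U$ be the sum of all Galois conjugates of a free representation. The characteristic polynomial on $U$ of an element of order $q>1$ is a power $\Phi_q^e$. Since $\Phi_q(1)=p$ and $|\Phi_q(-1)|\leq p$, we have $|\detC(1-g)|>1$ and $W_U(g)<1$. So $M_k(U)$ satisfies the criterion of Theorem \ref{thm:estimate}.

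Conversely, let $|G|$ not be a prime power, and suppose that $\det D_E\to1$ for all $E$ along a $G$-sequence. Then every $\eta_{D_E}(0)$ lies within $o(1)$ of $4\ZM$. Inverting \eqref{Fourier}, we find virtual characters $X$ of $G$, one for each member of the sequence, such that $\eta-4X\to0$ on $G$. By \eqref{chars} and \eqref{Feta}, $\eta(g)=2/\psi(g)$ for $g\neq1$, where $\psi$ is the virtual character $\overline{\chi^--\chi^+}$.

Take $g$ of order $q$ as in Lemma \ref{lem:groups}(a), and put $\xi=e^{2\pi i/q}$. Since $\Phi_q(1)=1$, the number $\psi(g)\overline{\psi(g)}=\det(1-g)$ is a unit of $\ZM[\xi]$. Hence $1/\psi(g)-2X(g)\in\ZM[\xi]$. Its Galois conjugates are the numbers $1/\psi(g^k)-2X(g^k)$, $k\in(\ZM/q)^\times$, and all of them tend to zero. Its norm is an integer, so it is eventually zero. Then $1/2=X(g)\psi(g)$ is an algebraic integer, a contradiction.
\end{proof}

\section{Laplace operator determinants for all couplings}
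\label{sec:Laplace}

Let $L=\Delta+\beta R$ on the unit sphere $S^n$, where $R=n(n-1)$ and $\beta\geq0$ may depend on $n$. Its determinant is $\exp(-\zeta_L'(0))$, with the zero eigenvalue omitted if $\beta=0$. We take $n$ large and write
\[
\ell=\log n,\qquad N=n-1,\qquad\rho=N/2,\qquad\eps=\begin{cases}1,&n\text{ even},\\0,&n\text{ odd}.\end{cases}
\]
The eigenvalues of $L$ are $x^2-\alpha^2$ for $x\in\rho+\NM_0$, where $\alpha^2=\rho^2-\beta nN$. If $\alpha^2\geq0$, we take $\alpha\geq0$ and put $\delta=\rho-\alpha$, so that $\delta(N-\delta)=\beta nN$. Otherwise we write $\alpha=i\nu$ with $\nu>0$.

Let $\Eone(\tau)=\int_\tau^\infty e^{-u}du/u$. For $\beta\geq\frac14$ set
\[
h(\beta):=\sqrt{4\beta-1}\,\arccot\sqrt{4\beta-1}+\tfrac12\log\beta.
\]
The derivative of $h$ with respect to $\sqrt{4\beta-1}$ is $\arccot\sqrt{4\beta-1}$. So $h$ increases from $-\log2$ to $\infty$, and it has a single zero $\beta_*=0.3190\ldots$.

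\begin{theorem}\label{thm:Laplace}
For fixed $\beta\geq0$,
\[
\lim_{n\to\infty}\det(\Delta+\beta R,S^n)=1\quad\Longleftrightarrow\quad0<\beta\leq\beta_*.
\]
More precisely, the following asymptotics hold as $n\to\infty$.
\begin{itemize}
\item[(i)] Uniformly for $0<\beta\leq\beta_*$, with $\tau=\beta n\log n$,
\[
\zeta_L'(0)=\Eone(\tau)-\eps e^{-\tau}+O\Big(\frac{\log\ell}{\ell}\Big),\qquad
\zeta_L(0)=\frac{\eps e^{-\tau}}{\ell}+O(\ell^{-2}).
\]
\item[(ii)] For each parity of $n$, $\zeta_\Delta'(0)$ has a complete asymptotic expansion in the functions $\ell^{-k}$ and $\ell^{-k}\log\ell$. It begins
\[
\zeta_\Delta'(0)=\ell-\log\ell-\gamma-\eps+\frac{\eps(\log\ell+2\gamma)-\gamma}{\ell}+O\Big(\frac{\log\ell}{\ell^2}\Big).
\]
In particular $\det(\Delta,S^n)\sim e^{\gamma+\eps}\,n^{-1}\log n$.
\item[(iii)] Fix $\beta=t(1-t)$ with $0<t<\frac12$, and put $\omega=e^{i\pi\delta}/\big(\log\frac{1-t}{t}-i\pi\big)$. Then
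\[
\zeta_L'(0)=(1-2t)B(\delta,N-\delta)\cdot
\begin{cases}\re\omega+o(1),&n\text{ odd},\\-\frac\ell\pi\big(\im\omega+o(1)\big),&n\text{ even}.\end{cases}
\]
\item[(iv)] Suppose that $\nu\to\infty$, as is the case for fixed $\beta\geq\frac14$, and put $\vartheta=\arctan(\rho/\nu)$. Then
\[
\zeta_L'(0)\sim-(-1)^{\lfloor n/2\rfloor}\Lambda\,\frac{\nu\,\beta^{n/2-1}e^{2\nu\vartheta+1/2}}{\vartheta\sqrt{2\pi n^3}},\qquad
\Lambda=\begin{cases}\pi,&n\text{ odd},\\\log(\nu/\vartheta),&n\text{ even}.\end{cases}
\]
For fixed $\beta>\frac14$ this gives $|\zeta_L'(0)|\asymp\ell^{\eps}n^{-1/2}e^{nh(\beta)}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:correction}
For odd $n$, part (ii) disagrees with the formula $\zeta'_\Delta(0)=\log n+o(1)$ of \cite[Theorem 2]{Mo}, although the limit $\det(\Delta,S^{2k+1})\to0$ stated there remains true. The discrepancy comes from \cite[Proposition 1]{Mo}, which asserts that $\zeta_n'(0,0)\to0$. The contour integral for this quantity carries a factor $n-1$, and dominated convergence does not apply on the unbounded part of the contour. The proof of Proposition \ref{prop:small} below shows that in fact
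\[
\zeta_n'(0,0)=\lim_{\delta\to0}\big(I(\delta)+\log\delta\big)=-\log\log n-\gamma+o(1).
\]
\end{remark}

The multiplicity of the eigenvalue $x^2-\alpha^2$ is the value of the polynomial
\[
P(x)=\frac{2x}{N!}\prod_{k=1}^{n-2}(x+\rho-k)=\sum_{r}a_rx^{r-1}.
\]
Its zeros are real and symmetric about $0$. So only $r\equiv n\pmod2$ with $2\leq r\leq n$ occur, and $a_r$ has the sign $(-1)^{(n-r)/2}$. By the reflection formula for $\Gamma$,
\begin{equation}\label{Pbeta}
P(\rho-y)=b(y)\frac{\sin\pi y}{\pi},\qquad b(y):=\Big(1-\frac{2y}N\Big)B(y,N-y).
\end{equation}
We begin with Dowker's formula \cite{Do1}, writing its correction term as an integral.

\begin{proposition}\label{prop:Dowker}
For $0<\delta\leq\rho$,
\begin{align}
\zeta_L'(0)&=I(\delta)+I(\delta+1)+I(n-1-\delta)+I(n-\delta)-\eps\int_\delta^\rho P(\rho-y)\log\frac{N-\delta-y}{y-\delta}\,dy,\label{Dowker}\\
\zeta_L(0)&=\eps\int_\delta^\rho P(\rho-y)\,dy+O(2^{-n}).\label{zetazero}
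\end{align}
Moreover $\zeta_\Delta'(0)=\lim_{\delta\to0}\big(\zeta_L'(0)+\log(\delta N)\big)$ and $\zeta_\Delta(0)=\lim_{\delta\to0}\zeta_L(0)-1$.
\end{proposition}

\begin{proof}
Let $Z(s)=\sum_xP(x)x^{-s}$, so that $Z(s+2j)=a_{2j}/s+c_j+O(s)$ for $j\geq1$ and certain constants $c_j$. Let $Y(s)=\sum_xP(x)\big((x-\alpha)^{-s}+(x+\alpha)^{-s}\big)$. Since $P(\rho+k)=\binom{k+n-1}{n-1}+\binom{k+n-2}{n-1}$, the four Barnes terms in \eqref{Dowker} add up to $Y'(0)$. The binomial series gives
\[
\zeta_L(s)=\sum_{j\geq0}\frac{(s)_j}{j!}\alpha^{2j}Z(2s+2j),\qquad
Y(s)=2\sum_{j\geq0}\frac{(s)_{2j}}{(2j)!}\alpha^{2j}Z(s+2j),
\]
where $(s)_j$ is the rising factorial. The tails converge locally uniformly in $s$, because $\alpha<\rho$. The terms with $j=0$ have the same derivative at $s=0$. For $j\geq1$ the derivatives are $\alpha^{2j}(c_j+\frac12a_{2j}H_{j-1})/j$ and $\alpha^{2j}(c_j+a_{2j}H_{2j-1})/j$. Now
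\[
\frac{H_{2j-1}-\frac12H_{j-1}}j=\int_0^1u^{2j-1}\log\frac{1+u}{1-u}\,du,
\]
and therefore $\zeta_L'(0)-Y'(0)=-\eps\int_0^\alpha P(v)\log\frac{\alpha+v}{\alpha-v}\,dv$. Putting $v=\rho-y$ gives \eqref{Dowker}.

Similarly $\zeta_L(0)=Z(0)+\sum_{j\geq1}a_{2j}\alpha^{2j}/(2j)$. Here $Z(0)=\zeta_n(0,\rho)+\zeta_n(0,\rho+1)=O(2^{-n})$ by Lemma \ref{lem:Barnes}, which gives \eqref{zetazero}. If the lowest eigenvalue $\delta(N-\delta)$ is deleted, the series for $\zeta_L$ converges for $\alpha<\rho+1$. This proves the two limits.
\end{proof}

\begin{proposition}\label{prop:small}
Uniformly for $1\leq\delta\leq\rho$, both $\zeta_L(0)$ and $\zeta_L'(0)$ are $O(\ell/n)$. Uniformly for $0<\delta\leq1$,
\begin{align}
\zeta_L'(0)&=\int_\delta^1\frac{\Gamma(y)\cos\pi y}{n^y}\,dy+\eps\bigg(2I(n-\delta)-\int_\delta^1\frac{\ell-\log(y-\delta)}{n^y\,\Gamma(1-y)}\,dy\bigg)+O\Big(\frac\ell n\Big),\label{master}\\
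\zeta_L(0)&=\eps\int_\delta^1\frac{dy}{n^y\,\Gamma(1-y)}+O\Big(\frac1n\Big),\label{masterzero}
\end{align}
and $I(n-\delta)=O(\ell^{-1}\log\ell)$. For even $n$, the limit $\lim_{\delta\to0}I(n-\delta)$ has a complete expansion in $\ell^{-k}$ and $\ell^{-k}\log\ell$, and it equals $(\log\ell+\gamma)/\ell+O(\ell^{-2}\log\ell)$.
\end{proposition}

\begin{proof}
By log-convexity, $B(a,n-a)\leq1/(n-1)$ for $1\leq a\leq n-1$. So $I(a)=O(1/n)$ in this range. In the same way $b(y)$ is $O(1/n)$ on $[1,2]$ and $O(1/n^2)$ on $[2,\rho]$. The logarithm in \eqref{Dowker} lies between $0$ and $\ell+|\log(y-\delta)|$. Hence the range $y\geq\max(1,\delta)$ contributes $O(\ell/n)$ to the integral in \eqref{Dowker}, and $O(1/n)$ to that in \eqref{zetazero}. This settles the case $\delta\geq1$.

Let $\delta\leq1$. The Barnes terms in \eqref{Dowker} add up to $T(\delta)+2\eps I(n-\delta)+O(1/n)$, and Lemma \ref{lem:Barnes}(b) gives
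\[
T(\delta)=\int_\delta^1\cos(\pi y)B(y,n-y)\,dy+O(1/n).
\]
For $0<y\leq1$ we have
\[
B(y,n-y)=\frac{\Gamma(y)}{n^y}\big(1+O(y/n)\big),\qquad P(\rho-y)=\frac{1+O(1/n)}{n^y\,\Gamma(1-y)},
\]
and \eqref{master} and \eqref{masterzero} follow.

By \eqref{line},
\[
I(n-\delta)=\frac{(-1)^{n+1}}\pi\int_\RM e^{-\delta x}(1+e^{-x})^{-n}\im\big(e^{-i\pi\delta}K(x+i\pi)\big)\,dx.
\]
For $x\leq\ell/2$ the weight is at most $e^x(1+n^{-1/2})^{2-n}$, so this range contributes $O(1/n)$. For $x\geq\ell/2$ we have
\[
\im\big(e^{-i\pi\delta}K(x+i\pi)\big)=\im K(x+i\pi)+O\Big(\frac{\delta\log x}x\Big),\qquad\im K(x+i\pi)=O\Big(\frac{\log x}{x^2}\Big).
\]
Since $\int_0^\infty\delta e^{-\delta x}dx=1$, we get $I(n-\delta)=O(\ell^{-1}\log\ell)$.

As $\delta\to0$, the contribution of the term $O(\delta x^{-1}\log x)$ tends to zero. In the remaining integral we replace $(1+e^{-x})^{-n}$ by $\exp(-e^{\ell-x})$, which differs from it by $O(1/n)$ uniformly. We then integrate by parts, using the primitive $Q(z)=\frac12(\log z+\gamma)^2$ of $K$. As $\im Q(x+i\pi)\to0$ for $x\to\infty$, we find for even $n$ that
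\[
\lim_{\delta\to0}I(n-\delta)=\frac1\pi\int_{-\ell/2}^\infty\im Q(\ell+y+i\pi)\,e^{-y-e^{-y}}\,dy+O(1/n).
\]
The function $e^{-y-e^{-y}}$ is a probability density with finite moments, and its tail below $-\ell/2$ is negligible. For $k\geq1$ the derivative $Q^{(k)}(\ell)$ is a linear combination of $\ell^{-k}$ and $\ell^{-k}\log\ell$, and $Q^{(k)}(z)=O(\ell^{-k}\log\ell)$ for $\re z\geq\ell/2$. Taylor's formula at $\ell$ now gives the complete expansion, with first term $Q'(\ell)=K(\ell)$.
\end{proof}

For imaginary $\alpha$ the main term is a sum without cancellation. For $y\geq0$ put
\[
p(y):=|P(iy)|=\sum_r|a_r|y^{r-1},\qquad\Pi(\nu):=\int_0^\nu p(y)\,dy.
\]

\begin{proposition}\label{prop:large}
Let $\Lambda_r=\pi$ for odd $r$, and $\Lambda_r=2\log\nu-H_{r/2}$ for even $r$. Uniformly for $\nu>0$, and up to errors $O(n^{-3/2}2^{-n}\log(2+\nu))$,
\begin{equation}\label{heavy}
\zeta_L(0)=\eps(-1)^{\lfloor n/2\rfloor}\Pi(\nu),\qquad
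\zeta_L'(0)=-(-1)^{\lfloor n/2\rfloor}\sum_r|a_r|\frac{\nu^r}r\Lambda_r.
\end{equation}
If $n,\nu\to\infty$, then in the notation of Theorem \ref{thm:Laplace}(iv) the last sum is asymptotic to $\Lambda\Pi(\nu)$, and
\begin{equation}\label{Pi}
\Pi(\nu)\sim\frac{\nu\,\beta^{n/2-1}e^{2\nu\vartheta+1/2}}{\vartheta\sqrt{2\pi n^3}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f(z)=P(z)(z^2+\nu^2)^{-s}$. The polynomial $P$ vanishes at $0$ and at the points of $\rho+\ZM$ in $(0,\rho)$. For large $\re s$ we integrate $f(z)\cot\pi(z-\rho)$ around the sector $|\arg z|\leq\pi/4$, and obtain the Abel--Plana formula
\[
\zeta_L(s)=\int_0^\infty f(x)\,dx+\sum_\pm\int_0^{\infty e^{\pm i\pi/4}}\frac{f(z)\,dz}{e^{\mp2\pi i(z-\rho)}-1}.
\]
By \eqref{Pbeta},
\begin{equation}\label{pformula}
p(y)=\frac{2y}{\pi N}\frac{|\Gamma(\rho+iy)|^2}{\Gamma(N)}\,|\sin\pi(\rho-iy)|\leq Cn^{-3/2}2^{-n}ye^{\pi y}.
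\end{equation}
On the two rays we have $|P(z)|\leq p(|z|)$, the denominators have modulus at least $e^{\sqrt2\pi|z|}-1$, and $|\log(z^2+\nu^2)|\leq C(\log(2+\nu)+|\log|z||)$. So the ray integrals are entire in $s$, and their values and derivatives at $s=0$ are within the stated error. The first integral equals
\[
\sum_ra_r\,\nu^{r-2s}\,\frac{\Gamma(r/2)\Gamma(s-r/2)}{2\Gamma(s)},
\]
and expanding this at $s=0$ gives \eqref{heavy}.

Now regard $|a_r|\nu^{r-1}/p(\nu)$ as the law of a random variable $r$. Up to a constant and a factor $y$ or $y^2$, $p(y)$ is the product of the $y^2+j^2$ over the positive numbers $j=\rho-1,\rho-2,\dots$. Hence $r$ is $2$ or $3$ plus twice a sum of independent Bernoulli variables with means $\nu^2/(\nu^2+j^2)$. Its mean is $\bar r=2\nu\vartheta+O(1)$, which tends to infinity. By Chernoff's bound, the event $|r-\bar r|>\bar r^{2/3}$ has probability $O(\exp(-c\bar r^{1/3}))$. Therefore
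\[
\Pi(\nu)=\nu p(\nu)\,\mathbb E[1/r]\sim\frac{p(\nu)}{2\vartheta}.
\]
For even $n$ we have $\Lambda\to\infty$ and $\Lambda_r=\Lambda+O(1+|\log(r/\bar r)|)$. The same bound then gives $\mathbb E[\Lambda_r/r]\sim\Lambda/\bar r$, as claimed. Finally, Stirling's formula in \eqref{pformula}, with $\rho^2+\nu^2=\beta nN$, yields
\[
p(\nu)\sim\frac\nu{\pi n}\sqrt{\frac{2\pi e}n}\;\beta^{n/2-1}e^{2\nu\vartheta},
\]
and \eqref{Pi} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Laplace}]
We start with (iv). Since $\beta>N/(4n)$, the right side of \eqref{Pi} is at least $c\,\nu n^{-3/2}2^{-n}$. So the error in Proposition \ref{prop:large} is negligible, and the asymptotic formula follows. For fixed $\beta>\frac14$ we have $\nu/\rho=\sqrt{4\beta-1}+O(1/n)$, and hence $\Pi(\nu)\asymp n^{-1/2}e^{nh(\beta)}$.

(i) Let $\nu_*$ correspond to $\beta_*$. For $0<\nu\leq\nu_*$ we have $\nu^r|\Lambda_r|\leq C\ell\nu_*^r$. By \eqref{heavy} and $\Pi(\nu_*)\asymp n^{-1/2}$, both $\zeta_L(0)$ and $\zeta_L'(0)$ are $O(\ell n^{-1/2})$. For $1\leq\delta\leq\rho$ they are $O(\ell/n)$. In both ranges $\tau\geq\ell/2$, so $\Eone(\tau)$ and $e^{-\tau}$ are $O(n^{-1/2})$, and the claim holds.

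For $\delta\leq1$ we insert $\Gamma(y)\cos\pi y=1/y+O(1)$ and $1/\Gamma(1-y)=1+O(y)$ in \eqref{master} and \eqref{masterzero}. Since $\int_0^1n^{-u}|\log u|\,du=O(\ell^{-1}\log\ell)$, this gives the claim with $\delta\ell$ in place of $\tau$. But $\tau=\delta\ell(1-\delta/N)$, so passing to $\tau$ changes the main terms by only $O(1/n)$.

(ii) We let $\delta\to0$ in \eqref{master}, using Proposition \ref{prop:Dowker} and $\Eone(\tau)=-\gamma-\log\tau+O(\tau)$. The result is
\begin{align*}
\zeta_\Delta'(0)={}&\ell-\log\ell-\gamma+\int_0^1\Big(\Gamma(y)\cos\pi y-\frac1y\Big)e^{-\ell y}\,dy\\
&+\eps\bigg(2\lim_{\delta\to0}I(n-\delta)-\int_0^1\frac{\ell-\log y}{\Gamma(1-y)}e^{-\ell y}\,dy\bigg)+O\Big(\frac\ell n\Big).
\end{align*}
Watson's lemma expands both integrals to all orders. The first is $-\gamma/\ell+O(\ell^{-2})$. Since $1/\Gamma(1-y)=1-\gamma y+O(y^2)$, the second is $1+\ell^{-1}\log\ell+O(\ell^{-2}\log\ell)$. The remaining term is expanded in Proposition \ref{prop:small}.

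(iii) Here $\delta/N\to t$, so $b(\delta+u)/b(\delta)\to(t/(1-t))^u$ for fixed $u$. By Stirling's formula, $B(\rho,\rho)/B(\delta,N-\delta)$ is exponentially small in $n$. Log-convexity then gives $b(\delta+u)\leq e^{-cu}b(\delta)$ for $0\leq u\leq\rho-\delta$, with $c>0$ independent of $n$. By dominated convergence,
\begin{equation}\label{osc}
\int_\delta^\rho b(y)e^{i\pi y}\,dy=b(\delta)\big(\omega+o(1)\big).
\end{equation}
For odd $n$ we have $\zeta_L'(0)=T(\delta)+T(\delta+1)$. By Lemma \ref{lem:Barnes}, this function of $\delta$ has derivative $-b(\delta)\cos\pi\delta$, and it is $O(B(\rho,\rho))$ at $\delta=\rho$. So the real part of \eqref{osc} gives the claim. For even $n$ the Barnes terms in \eqref{Dowker} are $O(b(\delta))$, and the logarithm there is $\ell-\log(y-\delta)+O(1)$. The claim follows from \eqref{Pbeta} and the imaginary part of \eqref{osc}.

Finally, for fixed $\beta$ we have $\zeta_L'(0)\to0$ if $0<\beta\leq\beta_*$, by (i). If $\beta=0$ or $\beta>\beta_*$, then $|\zeta_L'(0)|\to\infty$, by (ii) and (iv).
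\end{proof}

\section{Determinants on spheres of unit volume}
\label{sec:rescaled}

The dependence on the parity of $n$ in the main terms of Theorem \ref{thm:Laplace}(i) and (ii) disappears when the volume is normalized. Multiplying the metric by $\lambda^2$ divides $L$ by $\lambda^2$, and so adds $2\zeta_L(0)\log\lambda$ to $\zeta_L'(0)$. For $\lambda=\vol(S^n)^{-1/n}$, Stirling's formula gives
\[
2\log\lambda=\ell-\log(2\pi e)+O(\ell/n).
\]
For $0<\beta\leq\beta_*$ the added term is $\eps e^{-\tau}+O(1/\ell)$, by Theorem \ref{thm:Laplace}(i). Letting $\beta\to0$ there, we also get $\zeta_\Delta(0)=-1+\eps/\ell+O(\ell^{-2})$. So for $\beta=0$ the added term is $-\ell+\log(2\pi e)+\eps+O(1/\ell)$. This proves the following.

\begin{corollary}
Let $n\to\infty$ through all integers. On the round spheres of unit volume we have, uniformly for $0<\beta\leq\beta_*$,
\[
\log\det(\Delta+\beta R,S^n_{\mathrm{rescaled}})=-\Eone(\beta n\log n)+O\Big(\frac{\log\log n}{\log n}\Big),
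\]
while
\[
\det(\Delta,S^n_{\mathrm{rescaled}})=\frac{e^\gamma\log n}{2\pi e}\bigg(1+O\Big(\frac{\log\log n}{\log n}\Big)\bigg).
\]
\end{corollary}

Thus the limit $1/(2\pi e)$ stated in \cite{Mo} for odd $n$ has to be replaced by logarithmic growth, for the reason given in Remark \ref{rem:correction}.

\section{Proof of the Barnes zeta lemma}
\label{sec:proof}

\begin{proof}[Proof of Lemma \ref{lem:Barnes}]
The continuation of the Barnes zeta function is given by
\[
\zeta_n(s,a)=\frac{\Gamma(1-s)}{2\pi i}\int_{\mathcal H}\frac{e^{az}}{(1-e^z)^n}z^{s-1}\,dz,
\]
where $\mathcal H$ runs counterclockwise around the negative real axis. In the strip $|\im z|\leq\pi$ the integrand is holomorphic off the cut. Since $0<a<n$, it decays exponentially at both ends of the strip. We may therefore replace $\mathcal H$ by the line $\im z=-\pi$, traversed to the right, together with the line $\im z=\pi$, traversed to the left. Put $w_a(x)=e^{ax}(1+e^x)^{-n}$, and write $z=x+i\pi$ from now on. For real $s<1$ the integrands on the two lines are complex conjugate, so
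\[
\zeta_n(s,a)=-\frac{\Gamma(1-s)}\pi\im\Big(e^{i\pi a}\int_\RM w_a(x)z^{s-1}\,dx\Big).
\]
Now (a) follows from $\Gamma(1-s)=1+\gamma s+O(s^2)$ and $\int_\RM w_a=B(a,n-a)$, since $1/z$ and $K(z)$ are bounded on the line.

Differentiating \eqref{line} in $a$ multiplies the integrand by $z$. Thus
\[
I'(a)=-\frac1\pi\im\Big(e^{i\pi a}\int_\RM w_a(x)(\log z+\gamma)\,dx\Big).
\]
We apply this at $n-a$ and substitute $x\mapsto-x$. Using $w_{n-a}(-x)=w_a(x)$ and $\log(-\bar z)=i\pi+\overline{\log z}$, we obtain
\[
(-1)^nI'(n-a)=-\cos(\pi a)B(a,n-a)-I'(a),
\]
which is (b).

For (c), the weight $w_{n/2}(x)=(2\cosh(x/2))^{-n}$ is even, and $e^{i\pi n/2}=(-1)^{m-1}i$. So only the even parts of $\re(1/z)$ and $\re K(z)$ contribute. The first is zero, and the second is
\[
\tfrac12\re\big(K(z)+K(-\bar z)\big)=\frac{\pi^2}{2(x^2+\pi^2)}.\qedhere
\]
\end{proof}

\end{document}
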